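\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\AOp}{\mathbf{A}}
\newcommand{\dint}{\mathrm{d}}

\begin{document}

\title{\bfseries A short proof of the central limit theorem\\ for intersections of hyperbolic Poisson $k$-flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The intersection process of order $m$ of an isometry invariant Poisson process of $k$-flats in $d$-dimensional hyperbolic space is considered. Betken, Hug and Th\"ale proved that for $2k\le d+1$ its volume in a growing ball is asymptotically normal, with rates in the Wasserstein and the Kolmogorov distance. We give a short proof which treats all $m$ and both distances at once and uses no partitions or diagram formulas. It rests on a Lyapunov-type bound for Poisson U-statistics with nonnegative kernels, which we derive from textbook facts. The geometry then enters through two one-dimensional integrals. All known rates are recovered, and those for $m\ge 2$ are improved.
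\end{abstract}

\section{Introduction and statement of the results}

The volume of the intersection process of a stationary Poisson process of flats in a large Euclidean ball has Gaussian fluctuations. In hyperbolic space the answer depends on the dimensions involved. This was discovered for hyperplanes by Herold, Hug and Th\"ale \cite{HHT}. For $k$-flats in dimension $d$, Betken, Hug and Th\"ale \cite[Theorem 1.2]{BHT} established a quantitative central limit theorem whenever $2k\le d+1$. For $2k>d+1$ the limit is not Gaussian, see \cite{KRT,BHT} for intersection order one and \cite{BH} for all orders. The purpose of this paper is to give a simpler proof of the central limit theorem from \cite{BHT}. We first describe the model.

Let $d\ge2$ and $k\in\{0,\ldots,d-1\}$. Let $\HH^d$ be the hyperbolic space of curvature $-1$, and let $B_r$ be the closed ball of radius $r$ around a fixed point $p$. The $k$-flats of $\HH^d$ are its complete totally geodesic submanifolds of dimension $k$. They form a space $\AOp_h(d,k)$ with an isometry invariant Radon measure $\mu_k$, which we normalize as in \cite{BHT}. Then the distance $s(E)$ of a flat $E$ from $p$ has, under $\mu_k$, the Lebesgue density
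\begin{equation}\label{eq:density}
s\mapsto\omega_{d-k}\cosh^k s\,\sinh^{d-k-1}s,\qquad s>0,
\end{equation}
where $\omega_\ell=2\pi^{\ell/2}/\Gamma(\ell/2)$, see \cite[Equation (17.41)]{Santalo} for the construction. Put $q_j:=d-j(d-k)$ and fix $m\in\NN$ with $q_m\ge0$. Writing $\cH^q$ for the $q$-dimensional Hausdorff measure, we define, for $j\in\{1,\ldots,m\}$,
$$
w_j(E_1,\ldots,E_j):=\cH^{q_j}(E_1\cap\ldots\cap E_j\cap B_r)\,\mathbf{1}\{\dim(E_1\cap\ldots\cap E_j)=q_j\}.
$$
For a \textbf{Poisson process of $k$-flats} $\eta$ with intensity measure $\mu_k$, the objects of interest are
$$
F_r^{(m)}:=\frac1{m!}\sum_{(E_1,\ldots,E_m)\in\eta^m_{\neq}}w_m(E_1,\ldots,E_m)
\qquad\text{and}\qquad
\widetilde F_r^{(m)}:=\frac{F_r^{(m)}-\EE F_r^{(m)}}{\sqrt{\var F_r^{(m)}}},
$$
the sum running over the $m$-tuples of distinct flats of $\eta$. Throughout, $N$ is a standard Gaussian random variable and ${\rm d}_\diamondsuit(X,N):=\sup_h|\EE h(X)-\EE h(N)|$. Here $h$ ranges over the $1$-Lipschitz functions if $\diamondsuit=W$ (Wasserstein distance), and over the indicators of intervals $(-\infty,a]$ if $\diamondsuit=K$ (Kolmogorov distance).

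\begin{theorem}[Central limit theorem for large radii]\label{thm:CLT}
Suppose that $2k\le d+1$ and $d-m(d-k)\ge0$, and let $\diamondsuit\in\{K,W\}$. There is a constant $C\in(0,\infty)$, depending only on $d$, such that for all $r\ge1$,
$$
{\rm d}_\diamondsuit(\widetilde F_r^{(m)},N)\le C
\begin{cases}
e^{-\frac r2(d-1)} &:\ 4k<d+3,\\
r^{\frac12}e^{-\frac r2(d-1)} &:\ 4k=d+3,\\
e^{-r(d+1-2k)} &:\ 4k>d+3\text{ and }2k\le d,\\
r^{-1} &:\ 2k=d+1.
\end{cases}
$$
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:CLT} contains every assertion of \cite[Theorem 1.2]{BHT}.
\begin{itemize}
\item[(i)] For $k\in\{0,1\}$ the rate in \cite{BHT} is $e^{-\frac r2(d-1)}$, with an extra factor $r$ if $d=m=2$. Our first case applies and has no such factor.
\item[(ii)] For $2\le k\le d/2$ the rate in \cite{BHT} is $e^{-\frac r2(d+1-2k)}$. Each of our first three rates is of smaller order, since $d-1>d+1-2k>0$.
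\item[(iii)] For $2k=d+1$ the rate in \cite{BHT} is $r^{-1}$ if $m=1$ and $r^{-1/2}$ if $m\in\{2,3\}$.
\end{itemize}
We do not claim that our rates are optimal.
\end{remark}

The proof in \cite{BHT}, which is the only one we know of, starts from the normal approximation bounds of Reitzner and Schulte \cite{RS} and Schulte \cite{Schulte}. These are sums of integrals indexed by connected partitions, and the integrals are estimated one type at a time. For $m=2$ there are seven types, each of which is handled once for $2k=d$ and again for $2k=d+1$. The cases $d=m=2$ and $d=m=3$ are taken over from a similar analysis in \cite{HHT}.

We avoid all of this by exploiting that the kernel is nonnegative. In that case it is enough to know how much a \emph{single} point can contribute. Let $\eta$ be a Poisson process with finite intensity measure $\mu$ on a measurable space $\XX$, and let $f:\XX^m\to[0,\infty)$ be bounded, measurable and symmetric. For $i\in\{0,\ldots,m\}$ put
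$$
f_i(x_1,\ldots,x_i):=\int f(x_1,\ldots,x_m)\,\mu^{m-i}(\dint(x_{i+1},\ldots,x_m)),
$$
so that $f_m=f$, and consider the Poisson U-statistic $F:=\frac1{m!}\sum_{(x_1,\ldots,x_m)\in\eta^m_{\neq}}f(x_1,\ldots,x_m)$.

\begin{theorem}[Lyapunov-type bound for nonnegative kernels]\label{thm:Lyapunov}
Suppose that $\sigma^2:=\var F>0$. Let $\Lambda:\XX\to[0,\infty)$ be measurable and such that $f_i(x,x_2,\ldots,x_i)\le\Lambda(x)$ for all $i\in\{1,\ldots,m\}$ and all $x,x_2,\ldots,x_i\in\XX$. Then, for $\diamondsuit\in\{K,W\}$ and with $C_m:=6m^3\,64^m$,
$$
{\rm d}_\diamondsuit\Big(\frac{F-\EE F}{\sigma},N\Big)\le\frac{C_m}{\sigma^2}\Big(\int\Lambda^4\,\dint\mu\Big)^{1/2}.
$$
\end{theorem}

\begin{remark}
The sign condition cannot be dropped. Let $\mu(\XX)=n$, let $g$ take each of the values $\pm1$ on a set of measure $n/2$, and let $f(x,y)=g(x)g(y)$. Then $f_1=0$, $|f_2|=1$ and $\sigma^2=n^2/2$, but $F/\sigma$ converges in distribution to $(N^2-1)/\sqrt2$ as $n\to\infty$.
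\end{remark}

The frame of the proof of Theorem \ref{thm:Lyapunov} is the Malliavin--Stein method of \cite{PSTU}, which for U-statistics we can carry out with Mecke's formula. The use of monotonicity for the Kolmogorov distance is an idea of Shao and Zhang \cite{SZ}, brought to the Poisson space in \cite{LRPY}. Applying the Poincar\'e inequality to the resulting variance term goes back to \cite{Chatterjee,LPS}. The closest earlier results are the fourth cumulant bounds for nonnegative kernels in \cite{LRP,ET,Schulte} and the fourth moment theorem of \cite{DP}, in whose proof the integrated fourth moment of the difference operator also appears. What we add is Step 3 in Section \ref{sec:Lyapunov}, where positivity eliminates the second-order differences. It is an analogue of Sidorenko's inequality \cite{Sidorenko}, by which a star has the most homomorphisms into a given graph among all trees of its size. None of these results is used below.

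\section{Preliminaries and preparations}

\subsection{Tools from the literature}

Let $\eta$ be a Poisson process with finite intensity measure $\mu$. We treat finite counting measures on $\XX$ as finite sets, called configurations, in which points at the same location are kept distinct. We write $\xi+x$ for $\xi+\delta_x$. For a functional $G$ of configurations let $D_xG(\xi):=G(\xi+x)-G(\xi)$ and $D_A:=D_{x_1}\cdots D_{x_j}$ for $A=\{x_1,\ldots,x_j\}$. The argument $\eta$ is usually omitted. All functionals below are measurable and bounded in modulus by a polynomial in the number of points, uniformly in any parameters from $\XX$. So all moments exist and Fubini's theorem applies.

We use the Mecke formula, the Fock space representation and the Poincar\'e inequality \cite[Theorems 4.4, 18.6 and 18.7]{LP}. With $D^jG$ denoting the function $(x_1,\ldots,x_j)\mapsto D_{x_1}\cdots D_{x_j}G$, they state that
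\begin{align}
\EE\sum_{(x_1,\ldots,x_j)\in\eta^j_{\neq}}\Phi(x_1,\ldots,x_j,\eta)&=\int\EE\,\Phi(x_1,\ldots,x_j,\eta+x_1+\ldots+x_j)\,\mu^j(\dint(x_1,\ldots,x_j)),\label{eq:Mecke}\\
\EE[GH]&=\EE G\,\EE H+\sum_{j\ge1}\frac1{j!}\int\EE[D^jG]\,\EE[D^jH]\,\dint\mu^j,\label{eq:Fock}\\
\var G&\le\int\EE(D_zG)^2\,\mu(\dint z).\label{eq:Poincare}
\end{align}

We also need the standard facts on Stein's equation \cite[Lemmas 2.3 and 2.4]{CGS}. For each test function $h$ there is a bounded, absolutely continuous function $\varphi$, and a version of its derivative, such that
\begin{equation}\label{eq:Stein}
\varphi'(t)-t\varphi(t)=h(t)-\EE h(N)\qquad\text{and}\qquad|\varphi'(t)|\le1\qquad\text{for all }t\in\mathbb{R}.
\end{equation}
If $h$ is $1$-Lipschitz, then $\varphi'$ is $2$-Lipschitz, and we put $\psi(t):=2t$. If $h$ is the indicator of $(-\infty,a]$, then $t\varphi(t)$ is nondecreasing with values in $[-1,1]$, and we put $\psi(t):=t\varphi(t)-h(t)$. In both cases $\psi$ is nondecreasing and
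\begin{equation}\label{eq:psi}
|\varphi'(t')-\varphi'(t)|\le\psi(t')-\psi(t)\ \text{ for }t\le t',\qquad\var\psi(X)\le4\ \text{ if }\var X=1.
\end{equation}
From now on the two distances need not be distinguished.

\subsection{Polynomials with nonnegative coefficients}

Let $\cP_n$ be the convex cone of functionals $G(\xi)=\sum_{S\subset\xi}g(S)$ whose coefficient function $g$ is nonnegative, bounded, measurable and zero for $|S|>n$. Put $\cP_{-1}:=\{0\}$.

\begin{lemma}\label{lem:poly}
Let $G\in\cP_n$, and let $G_x\in\cP_n$ for each $x\in\XX$.
\begin{itemize}
\item[{\rm(a)}] $D_xG\in\cP_{n-1}$, and $GH\in\cP_{n+\ell}$ for $H\in\cP_\ell$.
\item[{\rm(b)}] $\int\EE D_zG\,\mu(\dint z)\le n\,\EE G$.
\item[{\rm(c)}] $\EE[GH]\le\EE G\,\sup_{|S|\le n}\EE H(\eta+S)$ for any functional $H\ge0$.
\item[{\rm(d)}] $\big(\int\EE[G_xD_xH]\,\mu(\dint x)\big)^2\le(n+1)\var H\int\EE G_x^2\,\mu(\dint x)$ for any functional $H$.
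\end{itemize}
\end{lemma}

\begin{proof}
The coefficient function of $D_xG$ is $S\mapsto g(S+x)$. If $H$ has coefficient function $\tilde g$, then that of $GH$ is $S\mapsto\sum_{A\cup B=S}g(A)\tilde g(B)$. This proves (a). By \eqref{eq:Mecke},
$$
\EE[GH]=\sum_{j=0}^n\frac1{j!}\int g(S)\,\EE H(\eta+S)\,\mu^j(\dint S),
\qquad\text{in particular}\qquad
\EE G=\sum_{j=0}^n\frac1{j!}\int g\,\dint\mu^j.
$$
This gives (c). It also shows that the left side in (b) equals $\sum_{j=0}^n\frac j{j!}\int g\,\dint\mu^j\le n\,\EE G$.

For (d), note that $D^jG_x=0$ for $j>n$. Hence \eqref{eq:Fock} yields
$$
\int\EE[G_xD_xH]\,\mu(\dint x)=\sum_{j=0}^n\iint\sqrt{\frac{j+1}{j!}}\,\EE[D^jG_x]\cdot\frac{\EE[D^jD_xH]}{\sqrt{(j+1)!}}\,\dint\mu^j\,\mu(\dint x).
$$
Now apply the Cauchy--Schwarz inequality, and then \eqref{eq:Fock} to each of the two factors.
\end{proof}

\subsection{Flats in hyperbolic space}

The next lemma is a form of the classical Crofton formula, and it plays the same role in \cite{HHT,BHT}. As the values of the constants are not needed, invariance is enough to prove it.

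\begin{lemma}\label{lem:Crofton}
For $1\le j<m$ there is $c_j\in(0,\infty)$, depending only on $d$, $k$ and $j$, such that
$$
\int w_{j+1}(E_1,\ldots,E_j,E)\,\mu_k(\dint E)=c_j\,w_j(E_1,\ldots,E_j)\qquad\text{for all }E_1,\ldots,E_j\in\AOp_h(d,k).
$$
\end{lemma}

\begin{proof}
In the Beltrami--Klein model, flats are traces of affine subspaces on the open unit ball. So a $q$-flat and a $k$-flat are disjoint or meet in a flat of dimension at least $q+k-d$. Put $L:=E_1\cap\ldots\cap E_j$. If $L$ is empty or $\dim L>q_j$, then both sides vanish. Otherwise $\dim L=q_j$, and
$$
A\mapsto\int\cH^{q_{j+1}}(A\cap E)\,\mathbf{1}\{\dim(L\cap E)=q_{j+1}\}\,\mu_k(\dint E)
$$
is a locally finite Borel measure on $L$. It is invariant under the isometries of $L$, because these extend to $\HH^d$. It is not zero, because the $k$-flats meeting $L$ transversally form a non-empty open set. Hence it is a positive multiple of $\cH^{q_j}$, and the factor does not depend on $L$ since all $q_j$-flats are congruent. Now take $A=L\cap B_r$.
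\end{proof}

A ball of radius $\rho$ in a $q$-flat has volume $v_q(\rho)=\omega_q\int_0^\rho\sinh^{q-1}t\,\dint t$ for $q\ge1$, and $v_0(\rho)=1$. A $q$-flat $L$ at distance $s\le r$ from $p$ meets $B_r$ in such a ball, whose radius satisfies $\cosh r=\cosh s\cosh\rho$ by the hyperbolic Pythagorean theorem. The triangle inequality gives $\rho\ge r-s$, while $e^\rho\le2\cosh r/\cosh s\le2e^{r-s}$. Thus
\begin{equation}\label{eq:section}
v_q(r-s)\le\cH^q(L\cap B_r)\le v_q(r-s+1).
\end{equation}

\section{Proof of Theorem \ref{thm:Lyapunov}}\label{sec:Lyapunov}

Dividing $f$ and $\Lambda$ by $\sigma$, we may assume that $\sigma=1$. We interpolate between $V_0:=f_0/m!=\EE F$ and $V_m=F$ by
$$
V_j:=\frac1{m!}\sum_{(x_1,\ldots,x_j)\in\eta^j_{\neq}}f_j(x_1,\ldots,x_j)\in\cP_j,\qquad j\in\{1,\ldots,m\},
$$
and define
$$
u_x:=\sum_{j=1}^m\frac1jD_xV_j,\qquad Y_x:=\sum_{j=1}^mD_xV_j,\qquad T:=\int u_xD_xF\,\mu(\dint x),\qquad Q:=\int\EE Y_x^4\,\mu(\dint x).
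$$
By Lemma \ref{lem:poly}(a), each of $u_x$, $D_xF$, $Y_x-u_x$ and $Y_x-D_xF$ lies in $\cP_{m-1}$. Hence $u_x$ and $D_xF$ lie between $0$ and $Y_x$, and $D_zu_x$ and $D_zD_xF$ lie between $0$ and $D_zY_x$.

\paragraph{Step 1: Integration by parts.}
Since $D_xV_j=\frac j{m!}\sum_{(x_2,\ldots,x_j)\in\eta^{j-1}_{\neq}}f_j(x,x_2,\ldots,x_j)$, we have
\begin{equation}\label{eq:Vj}
\sum_{x\in\eta}(D_xV_j)(\eta-x)=jV_j\qquad\text{and}\qquad\int D_xV_j\,\mu(\dint x)=jV_{j-1}.
\end{equation}
Together with \eqref{eq:Mecke}, this gives $\int\EE[D_xV_j\,D_xH]\,\mu(\dint x)=j\,\EE[(V_j-V_{j-1})H]$ for any functional $H$. We divide by $j$ and sum. With $W:=F-\EE F$ the result is
\begin{equation}\label{eq:ibp}
\EE[WH]=\int\EE[u_xD_xH]\,\mu(\dint x).
\end{equation}
The choice $H=F$ shows that $\EE T=1$.

\paragraph{Step 2: Stein's equation.}
Fix a test function $h$. Since $D_xF\ge0$ and $D_x\varphi(W)=\int_0^{D_xF}\varphi'(W+t)\,\dint t$, it follows from \eqref{eq:psi} that
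$$
|D_x\varphi(W)-\varphi'(W)D_xF|\le D_xF\,D_x\psi(W).
$$
Using \eqref{eq:Stein}, and \eqref{eq:ibp} with $H=\varphi(W)$, we get
\begin{align*}
|\EE h(W)-\EE h(N)|&=\Big|\EE\varphi'(W)-\int\EE[u_xD_x\varphi(W)]\,\mu(\dint x)\Big|\\
&\le\EE|1-T|+\int\EE[u_xD_xF\,D_x\psi(W)]\,\mu(\dint x).
\end{align*}
To the last term we apply Lemma \ref{lem:poly}(d) with $G_x=u_xD_xF\in\cP_{2m-2}$ and $H=\psi(W)$. As $G_x\le Y_x^2$, $\var H\le4$ and $2m-1\le m^2$, this yields
\begin{equation}\label{eq:step2}
{\rm d}_\diamondsuit(W,N)\le\sqrt{\var T}+2m\sqrt Q.
\end{equation}

\paragraph{Step 3: The variance of $T$.}
Write $Y_{x,z}:=Y_x(\eta+z)$ and $K_{x,z}:=D_zY_x=Y_{x,z}-Y_x\ge0$. Note that $K_{x,z}=K_{z,x}$, because $D_x$ and $D_z$ commute. The product rule and \eqref{eq:Vj} give
$$
0\le D_z(u_xD_xF)=u_x(\eta+z)\,D_zD_xF+D_xF\,D_zu_x\le2Y_{x,z}K_{x,z}
$$
and
$$
\int K_{x,z}\,\mu(\dint x)=\sum_{j=1}^mjD_zV_{j-1}\le mY_z.
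$$
Hence, by the Cauchy--Schwarz inequality and since $Y_z\le Y_{z,x}$ for every $x$,
$$
(D_zT)^2\le4mY_z\int Y_{x,z}^2K_{x,z}\,\mu(\dint x)\le4m\int Y_{z,x}Y_{x,z}^2K_{x,z}\,\mu(\dint x).
$$
We integrate over $z$ and use $ab^2\le\frac13a^3+\frac23b^3$ together with the symmetry of $K$. Then we use $b^3(b-a)\le b^4-a^4$ for $0\le a\le b$. This leads to
$$
\int(D_zT)^2\,\mu(\dint z)\le4m\iint Y_{x,z}^3K_{x,z}\,\mu(\dint z)\,\mu(\dint x)\le4m\iint D_z(Y_x^4)\,\mu(\dint z)\,\mu(\dint x).
$$
Since $Y_x^4\in\cP_{4m}$, it follows from \eqref{eq:Poincare} and Lemma \ref{lem:poly}(b) that $\var T\le16m^2Q$. Thus \eqref{eq:step2} becomes
\begin{equation}\label{eq:step3}
{\rm d}_\diamondsuit(W,N)\le6m\sqrt Q.
\end{equation}

\paragraph{Step 4: The fourth moment of $Y_x$.}
Let $A=\{x_2,\ldots,x_i\}$ with $i\ge1$. Then $D_AD_xV_j=0$ if $i>j$, and otherwise \eqref{eq:Mecke} gives
\begin{equation}\label{eq:kernels}
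\EE D_AD_xV_j=\frac{j!}{(j-i)!\,m!}\,f_i(x,x_2,\ldots,x_i)\le\Lambda(x).
\end{equation}
Consequently,
$$
\EE Y_x(\eta+S)=\sum_{A\subset S}\EE D_AY_x\le m8^m\Lambda(x)\qquad\text{if }|S|\le3m.
$$
For $\ell\in\{0,1,2,3\}$ we have $Y_x^\ell\in\cP_{3m}$, so Lemma \ref{lem:poly}(c) shows that $\EE Y_x^{\ell+1}\le m8^m\Lambda(x)\,\EE Y_x^\ell$. Therefore $Q\le(m8^m)^4\int\Lambda^4\,\dint\mu$, and the theorem follows from \eqref{eq:step3}.\qed

\section{Proof of Theorem \ref{thm:CLT}}

We write $\lesssim$ and $\gtrsim$ for inequalities which hold up to positive factors depending only on $d$; note that $k,m\le d$. We apply Theorem \ref{thm:Lyapunov} with $f=w_m$ and with $\mu$ the restriction of $\mu_k$ to the set $\XX$ of $k$-flats meeting $B_r$. By Lemma \ref{lem:Crofton}, $f_i=c_i\cdots c_{m-1}\,w_i$ for $i\in\{1,\ldots,m\}$.

\paragraph{Upper bound for $\int\Lambda^4\,\dint\mu$.}
For $\tau\ge0$ put $\lambda(\tau):=1+\tau$ if $k\le1$, and $\lambda(\tau):=e^{(k-1)\tau}$ if $k\ge2$. Then $v_q(\tau+1)\lesssim\lambda(\tau)$ for $0\le q\le k$. A flat contained in $E$ has distance at least $s(E)$ from $p$, so \eqref{eq:section} implies that
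$$
w_i(E,E_2,\ldots,E_i)\le v_{q_i}(r-s(E)+1)\lesssim\lambda(r-s(E)).
$$
Hence a constant multiple of $\lambda(r-s(E))$ can be taken for $\Lambda(E)$. The density \eqref{eq:density} is at most $\omega_{d-k}e^{(d-1)s}$. Substituting $\tau=r-s$, we obtain
\begin{equation}\label{eq:upper}
\int\Lambda^4\,\dint\mu\lesssim e^{r(d-1)}\int_0^r\lambda(\tau)^4e^{-(d-1)\tau}\,\dint\tau\lesssim
\begin{cases}
e^{r(d-1)}&:\ 4k<d+3,\\
re^{r(d-1)}&:\ 4k=d+3,\\
e^{4r(k-1)}&:\ 4k>d+3.
\end{cases}
\end{equation}

\paragraph{Lower bound for the variance.}
We keep only the term $j=1$ of the series in \eqref{eq:Fock}. By \eqref{eq:kernels}, $\EE D_EF_r^{(m)}=f_1(E)/(m-1)!$. The density \eqref{eq:density} is $\gtrsim e^{(d-1)s}$ for $s\ge r/2\ge1/2$, so \eqref{eq:section} gives
$$
\var F_r^{(m)}\gtrsim\int\cH^k(E\cap B_r)^2\,\mu_k(\dint E)\gtrsim e^{r(d-1)}\int_0^{r/2}v_k(\tau)^2e^{-(d-1)\tau}\,\dint\tau.
$$
The last integral is $\gtrsim1$, as $r\ge1$. If $2k=d+1$, then $k\ge2$ and $v_k(\tau)^2\gtrsim e^{2(k-1)\tau}=e^{(d-1)\tau}$ for $\tau\ge1/4$, so the interval $[r/4,r/2]$ contributes $\gtrsim r$. Thus
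\begin{equation}\label{eq:lower}
\var F_r^{(m)}\gtrsim
\begin{cases}
e^{r(d-1)}&:\ 2k\le d,\\
re^{r(d-1)}&:\ 2k=d+1.
\end{cases}
\end{equation}

By Theorem \ref{thm:Lyapunov}, it remains to divide the square root of \eqref{eq:upper} by \eqref{eq:lower}. For $2k\le d$ this gives the first three rates. For $2k=d+1$ we have $4k>d+3$ and $e^{2r(k-1)}=e^{r(d-1)}$, so the quotient is $r^{-1}$.\qed

\begin{thebibliography}{99}\small

\bibitem{BHT} Betken, C., Hug, D. and Th\"ale, C.: Intersections of Poisson $k$-flats in constant curvature spaces. Stochastic Process. Appl. \textbf{165} (2023), 96--129.

\bibitem{BH} B\"uhler, T. and Hug, D.: Intersections of Poisson $k$-flats in hyperbolic space: completing the picture. Stochastic Process. Appl. \textbf{185} (2025), 104613.

\bibitem{Chatterjee} Chatterjee, S.: Fluctuations of eigenvalues and second order Poincar\'e inequalities. Probab. Theory Related Fields \textbf{143} (2009), 1--40.

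\bibitem{CGS} Chen, L.H.Y., Goldstein, L. and Shao, Q.-M.: \emph{Normal Approximation by Stein's Method}. Springer (2011).

\bibitem{DP} D\"obler, C. and Peccati, G.: The fourth moment theorem on the Poisson space. Ann. Probab. \textbf{46} (2018), 1878--1916.

\bibitem{ET} Eichelsbacher, P. and Th\"ale, C.: New Berry--Esseen bounds for non-linear functionals of Poisson random measures. Electron. J. Probab. \textbf{19} (2014), no.~102.

\bibitem{HHT} Herold, F., Hug, D. and Th\"ale, C.: Does a central limit theorem hold for the $k$-skeleton of Poisson hyperplanes in hyperbolic space? Probab. Theory Related Fields \textbf{179} (2021), 889--968.

\bibitem{KRT} Kabluchko, Z., Rosen, D. and Th\"ale, C.: Fluctuations of $\lambda$-geodesic Poisson hyperplanes in hyperbolic space. Israel J. Math.

\bibitem{LRP} Lachi\`eze-Rey, R. and Peccati, G.: Fine Gaussian fluctuations on the Poisson space, I: contractions, cumulants and geometric random graphs. Electron. J. Probab. \textbf{18} (2013), no.~32.

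\bibitem{LRPY} Lachi\`eze-Rey, R., Peccati, G. and Yang, X.: Quantitative two-scale stabilization on the Poisson space. Ann. Appl. Probab. \textbf{32} (2022), 3085--3145.

\bibitem{LPS} Last, G., Peccati, G. and Schulte, M.: Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. Probab. Theory Related Fields \textbf{165} (2016), 667--723.

\bibitem{LP} Last, G. and Penrose, M.: \emph{Lectures on the Poisson Process}. Cambridge University Press (2018).

\bibitem{PSTU} Peccati, G., Sol\'e, J.L., Taqqu, M.S. and Utzet, F.: Stein's method and normal approximation of Poisson functionals. Ann. Probab. \textbf{38} (2010), 443--478.

\bibitem{RS} Reitzner, M. and Schulte, M.: Central limit theorems for $U$-statistics of Poisson point processes. Ann. Probab. \textbf{41} (2013), 3879--3909.

\bibitem{Santalo} Santal\'o, L.A.: \emph{Integral Geometry and Geometric Probability}. Second edition, Cambridge University Press (2004).

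\bibitem{Schulte} Schulte, M.: Normal approximation of Poisson functionals in Kolmogorov distance. J. Theoret. Probab. \textbf{29} (2016), 96--117.

\bibitem{SZ} Shao, Q.-M. and Zhang, Z.-S.: Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. Ann. Probab. \textbf{47} (2019), 61--108.

\bibitem{Sidorenko} Sidorenko, A.: A partially ordered set of functionals corresponding to graphs. Discrete Math. \textbf{131} (1994), 263--277.

\end{thebibliography}

\end{document}
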